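\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\en}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Extremely non-complex spaces]{The numerical index of extremely non-complex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B20. Secondary: 46B04, 47A12.}
\keywords{Daugavet equation; numerical index; few operators; isometry}

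\begin{abstract}
A real Banach space $X$ is extremely non-complex if
$\|\Id+T^2\|=1+\|T^2\|$ for every operator $T:X\en X$. We show that
the possible numerical indices of these spaces fill exactly the
interval $[1/2,1]$, and that all the values are reached by equivalent
norms on a single $C(K)$ space. The square may be replaced here by any
non-constant entire function which is non-negative on the real line
and has a real zero. The same construction gives an extremely
non-complex space whose unconditional projections do not form a
Boolean algebra.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with real Banach spaces on which the square of every
operator satisfies the Daugavet equation. We find all the values that
their numerical index can take, and we settle a question on their
surjective isometries.

The subject starts with I.~Daugavet's theorem \cite{Dau} that the
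equality
\begin{equation*}\label{DE}\tag{DE}
\|\Id+T\|=1+\|T\|
\end{equation*}
is valid for the compact operators on $C[0,1]$. Spaces on which all
rank-one operators satisfy \eqref{DE} are said to have the
\emph{Daugavet property} \cite{KSSW}. V.~Kadets, M.~Mart\'{\i}n and
J.~Mer\'{\i} \cite{KMM} studied what happens when the rank-one
operator $T$ is replaced by $g(T)$ for an entire function $g$. Their
method is to invert $g$, so that an equality for $g(T)$ becomes an
equality for operators of the form $c\,\Id+T$, and then to remove the
constant $c$ by scaling.

While \eqref{DE} always fails for $-\Id$, there are real spaces $X$
such that
$$
\|\Id+T^2\|=1+\|T^2\|
$$
for \emph{every} $T$ in the algebra $L(X)$ of bounded linear
operators. They are called \emph{extremely non-complex}. The first
infinite-dimensional examples are due to P.~Koszmider, M.~Mart\'{\i}n
and J.~Mer\'{\i} \cite{KoMM1}, and they rest on the $C(K)$ spaces with
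few operators of \cite{Kos}. More examples appear in \cite{KoMM2}.
Very recently, J.~Langemets \cite{Lan} has proved that an extremely
non-complex space of dimension greater than one has the Daugavet
property.

The Daugavet equation is closely tied to numerical ranges. For
$T\in L(X)$ one writes
$$
V(T)=\{x^*(Tx)\ :\ \|x^*\|=\|x\|=x^*(x)=1\},\qquad
v(T)=\sup\{|\lambda|\ :\ \lambda\in V(T)\},
$$
and the \emph{numerical index} of $X$ is
$$
n(X)=\inf\{v(T)\ :\ T\in L(X),\ \|T\|=1\}.
$$
It may be any number in $[0,1]$, and it is equal to $1$ exactly when,
for each $T\in L(X)$, either $T$ or $-T$ satisfies \eqref{DE}
\cite{DMPW}. A survey can be found in \cite{KMP}.

Mart\'{\i}n and Mer\'{\i} \cite{MM} showed that extremely non-complex
spaces have positive numerical index. On the other hand, the examples
of \cite{KoMM1,KoMM2} are $C(K)$ spaces or C-rich subspaces of them,
so they have numerical index $1$ \cite[Theorem~2.4]{BKMW}. Moreover,
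by Langemets' theorem and \cite{KSSW}, the equality $v(T)=\|T\|$ holds
for all weakly compact operators on any extremely non-complex space.
To the best of our knowledge, it has remained open whether the
numerical index of such a space has to be $1$.

A second problem comes from \cite{KoMM2}. It is proved there that the
surjective isometries of an extremely non-complex space are commuting
involutions. Hence the \emph{unconditional projections}, i.e.\ those
projections $P$ for which $2P-\Id$ is an isometry, commute. The
possibility that they always form a Boolean algebra of projections, as
they do on $C(K)$, is discussed in that paper and left undecided.

Both problems have a negative answer. In section~\ref{sec:lower} we
apply the inversion method of \cite{KMM} to arbitrary operators. It
allows us to compute $\|T-c\,\Id\|$ for every $c$ outside the convex
hull of the real spectrum of $T$, and this gives $n(X)\geq1/2$. The
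computation leaves room for a smaller index than $1$ only through
operators whose spectrum has points of both signs, and it suggests
looking for a contractive projection $P$ with $\|\Id-P\|=1$ and
$\|2P-\Id\|=2$. Section~\ref{sec:renorming} provides the necessary
norms. We cut a compact space $K$ with few operators into finitely
many pieces, link the pieces over the Cantor set, and measure the
values of a function at linked points with a finite-dimensional norm.
The norm of every operator on the resulting space is given by an
explicit formula. We use it in section~\ref{sec:examples} to get
$$
\{n(X)\ :\ X \text{ extremely non-complex}\}=[1/2,1]
$$
and to produce two unconditional projections whose product is not
unconditional.

Some comments on the origin of our tools are in order. The lower
estimate is a quantitative form of the result of \cite{MM}; our main
contribution is that it cannot be improved and that every intermediate
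value occurs. Separating an atomic part from the rest of a measure is
D.~Werner's approach to \eqref{DE} \cite{Wer}, and the fact that a
weakly compact operator contributes only countably many atoms is used
in \cite{KoMM1,KoMM2}. We work with fibres over the Cantor set in
place of atoms. Module structures were used to get the Daugavet
property in \cite{BR}.

\section{Preliminaries}

All Banach spaces are real and non-null. An \emph{entire function} will
be a power series $g$ with real coefficients and infinite radius of
convergence, so $g(T)$ makes sense for every $T\in L(X)$. The
\emph{real spectrum} of $T$ is the compact, possibly empty, set
$$
\sigma_\R(T)=\{\lambda\in\R\ :\ T-\lambda\,\Id \text{ is not invertible}\}.
$$

We need two standard facts. First, if $T$ satisfies \eqref{DE}, then
$$
\|s\,\Id+t\,T\|=s+t\,\|T\|\qquad(s,t\geq0)
$$
(see \cite[Lemma~2.1]{AAB}). Second, for every $T\in L(X)$ one has
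\begin{equation}\label{eq:lumer}
\sup V(T)=\lim_{c\to+\infty}\bigl(\|c\,\Id+T\|-c\bigr)
\end{equation}
(see \cite[\S9]{BD}).

The inversion argument of \cite[Lemma~4.3]{KMM} relies on Picard's
theorem and on the form of the powers of a rank-one operator. For
general operators we have the following substitute.

\begin{lemma}\label{lemma:inversion}
Let $g$ be a non-constant entire function which is non-negative on
$\R$ and has a real zero. Let $T\in L(X)$ satisfy
$\sigma_\R(T)\cap\,]-\infty,0]=\emptyset$. Then, there are $t>0$ and
$U\in L(X)$ such that $g(U)=t\,T$.
\end{lemma}

\begin{proof}
Let $t_0$ be a real zero of $g$ and let $m$ be its order. Since
$g\geq0$ on $\R$, we may write $g(t_0+z)=z^m q(z)$ with $q(0)>0$. The
function $z\longmapsto z\,q(z)^{1/m}$ has a local inverse $h$ at the
origin, given by a power series with real coefficients, and
$$
g\bigl(t_0+h(w)\bigr)=w^m
$$
for small $w$. Next, the spectrum of the complexification of $T$ does
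not meet $]-\infty,0]$, so the principal branch of $z^{1/m}$ may be
applied to it. This branch commutes with complex conjugation, and so we
get $Q\in L(X)$ with $Q^m=T$. For $s>0$ small enough, the operator
$U=t_0\,\Id+h(s\,Q)$ is well defined and $g(U)=s^m\,T$.
\end{proof}

Given a compact Hausdorff space $K$, we identify $C(K)^*$ with the
space $M(K)$ of Radon measures. An operator $T\in L(C(K))$ is a
\emph{weak multiplier} if
\begin{equation}\label{eq:multiplier}
T^*\mu=\gamma\,\mu+S\mu\qquad\bigl(\mu\in M(K)\bigr)
\end{equation}
for some bounded Borel function $\gamma:K\en\R$ and some weakly compact
operator $S$ on $M(K)$. We then call $\gamma$ a \emph{symbol} of $T$.
Since the weakly compact operators form a closed ideal, $g(T)$ is a
weak multiplier with symbol $g\circ\gamma$ for every entire function
$g$.

The only deep result we use is the following variant of the
construction in \cite{Kos}. The separability of $K$ is part of the
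proof given in \cite{KoMM1}.

\begin{theorem}[{\cite[\S4]{KoMM1}}]\label{th:few}
There is a separable, perfect and totally disconnected compact
Hausdorff space $K$ such that every operator on $C(K)$ is a weak
multiplier.
\end{theorem}

\section{Norm equalities of the form $\|\Id+g(T)\|=1+\|g(T)\|$}
\label{sec:lower}

Let $g$ be a non-constant entire function with a real zero. In this
section we consider Banach spaces $X$ for which
\begin{equation}\label{eq:g}
\|\Id+g(T)\|=1+\|g(T)\|\qquad\bigl(T\in L(X)\bigr).
\end{equation}
The choice $g(\zeta)=\zeta^2$ gives the extremely non-complex spaces.
Taking for $T$ a multiple of the identity, we see that \eqref{eq:g}
forces $g\geq0$ on $\R$. Therefore, Lemma~\ref{lemma:inversion} is
available, and it determines the norm of most translates of an
operator.

\begin{prop}\label{prop:translates}
Let $g$ be a non-constant entire function with a real zero and let $X$
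satisfy \eqref{eq:g}. Then, $\sigma_\R(T)\neq\emptyset$ for every
$T\in L(X)$. Moreover, writing
$$
a=\min\sigma_\R(T),\quad b=\max\sigma_\R(T),\quad
\alpha=\inf V(T),\quad \beta=\sup V(T),
$$
we have $\alpha\leq a\leq b\leq\beta$ and
$$
\|T-c\,\Id\|=\begin{cases}\beta-c & \text{if $c\leq a$,}\\
c-\alpha & \text{if $c\geq b$.}\end{cases}
$$
\end{prop}

\begin{proof}
Take $c\in\R$ with $\sigma_\R(T)\cap\,]-\infty,c]=\emptyset$. By
Lemma~\ref{lemma:inversion}, a positive multiple of $T-c\,\Id$ is of
the form $g(U)$, so it satisfies \eqref{DE}. It follows that
$$
\|(s-c)\,\Id+T\|-(s-c)=\|T-c\,\Id\|+c\qquad(s\geq0).
$$
Letting $s\to+\infty$ and using \eqref{eq:lumer}, we get
$\|T-c\,\Id\|=\beta-c$. This is impossible for $c>\beta$, so
$\sigma_\R(T)$ is not empty. We have proved the first formula for
$c<a$, and it extends to $c=a$ by continuity. As $b-a$ belongs to the
real spectrum of $T-a\,\Id$, we also have
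$$
b-a\leq\|T-a\,\Id\|=\beta-a,
$$
that is, $b\leq\beta$. The remaining assertions follow by applying the
above to $-T$.
\end{proof}

It only remains to interpolate between the two translates $T-a\,\Id$
and $T-b\,\Id$.

\begin{theorem}\label{th:lower}
Let $g$ be a non-constant entire function with a real zero and let $X$
satisfy \eqref{eq:g}. Fix $T\in L(X)$ and keep the above notation.
\begin{enumerate}
\item[(a)] If $a\geq0$ or $b\leq0$, then $\|T\|=v(T)$.
\item[(b)] If $a<0<b$, then
\begin{equation}\label{eq:sharp}
\|T\|\leq\frac{b\,(\beta-a)+|a|\,(b-\alpha)}{|a|+b}
\leq v(T)+\frac{2\,|a|\,b}{|a|+b}.
\end{equation}
\end{enumerate}
In particular, $n(X)\geq1/2$.
\end{theorem}

\begin{proof}
For (a), take $c=0$ in Proposition~\ref{prop:translates}. For (b), we
write
$$
T=\frac{b}{|a|+b}\,(T-a\,\Id)+\frac{|a|}{|a|+b}\,(T-b\,\Id)
$$
and apply that proposition to both terms. The second inequality in
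\eqref{eq:sharp} holds because $\beta\leq v(T)$ and $-\alpha\leq v(T)$.
Finally,
$$
\frac{2\,|a|\,b}{|a|+b}\leq\max\{|a|,b\}\leq\max\{-\alpha,\beta\}=v(T),
$$
so $\|T\|\leq2\,v(T)$ in all cases.
\end{proof}

\section{Norms of the form $\|f\|=\max_r\|(f(r_1),\ldots,f(r_d))\|$}
\label{sec:renorming}

From now on, $K$ is the compact space of Theorem~\ref{th:few} and
$\Delta$ is the Cantor set. We fix $d\in\N$ and a partition of $K$ into
non-empty clopen sets $K_1,\ldots,K_d$. Each $K_i$ is again separable,
perfect and totally disconnected.

We would like to treat $C(K)$ as a space of $\R^d$-valued functions,
without creating new operators between the spaces $C(K_i)$. To this
end we do not identify the pieces, but only map them onto a common
quotient.

\begin{lemma}\label{lemma:pi}
There is a continuous map $\pi:K\en\Delta$ such that $\pi(K_i)=\Delta$
for every $i$, and $\pi(U)$ is uncountable for every non-empty clopen
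subset $U$ of $K$.
\end{lemma}

\begin{proof}
Fix $i$ and a countable dense subset $D_i$ of $K_i$. Countably many
clopen sets are enough to separate the points of $D_i$, and their
characteristic functions define a continuous map
$\pi_i:K_i\en\{0,1\}^\N$ which is injective on $D_i$. Since $K_i$ is
perfect, each of its non-empty open subsets contains infinitely many
points of $D_i$, so $\pi_i$ is not constant on it. Hence, for a
non-empty clopen set $U\subset K_i$, the compact set $\pi_i(U)$ has no
isolated points, and so it is uncountable. In particular, $\pi_i(K_i)$
is homeomorphic to $\Delta$ by Brouwer's theorem. We define $\pi$ on
$K_i$ as $\pi_i$ followed by such a homeomorphism.
\end{proof}

Consider the totally disconnected compact space
$$
Z=\bigl\{r=(r_1,\ldots,r_d)\in K_1\times\cdots\times K_d\ :\
\pi(r_1)=\cdots=\pi(r_d)\bigr\}
$$
and the continuous map $p:Z\en\Delta$ given by $p(r)=\pi(r_1)$. We need
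countable subsets of $\Delta$ to be negligible, so we pass to the
closed set
$$
R=\{r\in Z\ :\ p(O)\text{ is uncountable for every neighbourhood $O$ of $r$}\}.
$$

\begin{lemma}\label{lemma:R}
The set $R$ has the following properties.
\begin{enumerate}
\item[(a)] For every $i$, the map $r\longmapsto r_i$ carries $R$ onto
$K_i$.
\item[(b)] For every countable $C\subset\Delta$, the set
$R\setminus p^{-1}(C)$ is dense in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $p(W)\setminus p(W\cap R)$ is countable for every clopen
subset $W$ of $Z$. Indeed, let $w$ belong to this difference. The
compact set $W\cap p^{-1}(w)$ does not meet $R$, so it is covered by
finitely many open sets with countable image. Call $O$ their union.
Then $N=\Delta\setminus p(W\setminus O)$ is an open neighbourhood of
$w$, and $N\cap p(W)\subset p(O)$ is countable. As $\Delta$ is second
countable, countably many of these sets $N$ cover
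$p(W)\setminus p(W\cap R)$, and the claim follows.

(a). Given a non-empty clopen set $U\subset K_i$, let
$W=\{r\in Z\,:\,r_i\in U\}$. Since $\pi(K_j)=\Delta$ for every $j$, we
have $p(W)=\pi(U)$, which is uncountable. By the claim, $W$ meets $R$.
Thus the projection of $R$ is dense in $K_i$, and it is also compact.

(b). If a clopen set $W\subset Z$ meets $R$, then $p(W)$ is
uncountable. By the claim, so is $p(W\cap R)$, and this set cannot be
contained in $C$.
\end{proof}

Now, let $A$ be a finite subset of $\R^d$ which spans $\R^d$. We write
$$
\|u\|_A=\max\{|\langle e,u\rangle|\ :\ e\in A\}\qquad(u\in\R^d),
$$
and we denote by $\|\cdot\|_A^*$ the dual norm, whose unit ball is the
absolutely convex hull of $A$. We define $X_A$ to be the space $C(K)$
with the norm
$$
\|f\|=\max_{r\in R}\bigl\|\bigl(f(r_1),\ldots,f(r_d)\bigr)\bigr\|_A .
$$
By Lemma~\ref{lemma:R}.a, this norm is equivalent to the usual one.
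Hence $X_A^*$ is $M(K)$ with an equivalent norm, and every operator on
$X_A$ is a weak multiplier. In the rest of the paper, norms of
functions, measures and operators always refer to $X_A$.

For $u\in\R^d$, the function $f_u$ which takes the value $u_i$ on $K_i$
satisfies $\|f_u\|=\|u\|_A$. For $r\in R$ and $e\in\R^d$ we write
$$
\delta(r,e)=\sum_{i=1}^d e_i\,\delta_{r_i}\in M(K).
$$
The definition of the norm gives $\|\delta(r,e)\|\leq\|e\|_A^*$.
Evaluating at the functions $f_u$, we see that
\begin{equation}\label{eq:delta}
\|\delta(r,e)\|=\|e\|_A^*.
\end{equation}

The following formula is the key to all our examples.

\begin{prop}\label{prop:formula}
Let $T\in L(X_A)$, let $\gamma$ and $S$ be as in \eqref{eq:multiplier},
and write $G_r=\diag\bigl(\gamma(r_1),\ldots,\gamma(r_d)\bigr)$ for
$r\in R$. Then, there is a dense subset $D$ of $R$ such that
$$
\|c\,\Id+t\,T\|=\sup_{r\in D,\ e\in A}
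\Bigl(\|c\,e+t\,G_re\|_A^*+|t|\,\|S\delta(r,e)\|\Bigr)
\qquad(c,t\in\R).
$$
\end{prop}

\begin{proof}
For $w\in\Delta$ we write $F_w=\pi^{-1}(w)$. Let us first show that
\begin{equation}\label{eq:L}
\|\mu\|=\bigl\|\mu|_{F_w}\bigr\|+\bigl\|\mu|_{K\setminus F_w}\bigr\|
\qquad\bigl(\mu\in M(K),\ w\in\Delta\bigr).
\end{equation}
Take a clopen set $N\subset\Delta$ and put $H=\pi^{-1}(N)$. For each
$r\in R$, either all the points $r_i$ lie in $H$ or none of them does.
Therefore,
$$
\|f\|=\max\bigl\{\|f\chi_H\|,\ \|f\chi_{K\setminus H}\|\bigr\}
\qquad(f\in X_A)
$$
and, by duality, $\|\mu\|=\|\mu|_H\|+\|\mu|_{K\setminus H}\|$. When $N$
runs over a decreasing sequence of clopen sets with intersection
$\{w\}$, the measures $\mu|_H$ converge to $\mu|_{F_w}$ in total
variation, and so in the norm of $X_A^*$. This gives \eqref{eq:L}.

Next, the image of the unit ball under $S$ is relatively weakly compact
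in $M(K)$. Hence there is a finite positive measure $\lambda$ with
respect to which all the measures in the range of $S$ are absolutely
continuous \cite[Theorem~IV.9.2]{DS}. The sets $F_w$ are pairwise
disjoint, so
$$
C=\{w\in\Delta\ :\ \lambda(F_w)>0\}
$$
is countable, and $D=R\setminus p^{-1}(C)$ is dense in $R$ by
Lemma~\ref{lemma:R}.b.

For $r\in D$ and $e\in A$ we have
$$
(c\,\Id+t\,T)^*\delta(r,e)=\delta(r,\,c\,e+t\,G_re)+t\,S\delta(r,e).
$$
The first measure on the right is concentrated on $F_{p(r)}$, while the
restriction of the second one to this set is zero. By \eqref{eq:L} and
\eqref{eq:delta},
$$
\bigl\|(c\,\Id+t\,T)^*\delta(r,e)\bigr\|
=\|c\,e+t\,G_re\|_A^*+|t|\,\|S\delta(r,e)\|.
$$
Finally, the density of $D$ gives
$$
\|f\|=\sup\{|\delta(r,e)(f)|\ :\ r\in D,\ e\in A\}\qquad(f\in X_A).
$$
Thus, the norm of any $U\in L(X_A)$ is the supremum of
$\|U^*\delta(r,e)\|$ over $r\in D$ and $e\in A$.
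\end{proof}

Norm equalities on $X_A$ are now reduced to $\R^d$. By a \emph{state}
of $e\in A$ we mean a vector $u\in\R^d$ with $\|u\|_A\leq1$ and
$\langle e,u\rangle=1$. We say that $A$ is \emph{admissible} if, for
every $e\in A$ and every diagonal matrix $G$ with non-negative entries,
there is a state $u$ of $e$ such that
$$
\langle Ge,u\rangle=\|Ge\|_A^*.
$$

\begin{theorem}\label{th:admissible}
Let $A$ be admissible. Then, every operator on $X_A$ with a
non-negative symbol satisfies \eqref{DE}. Consequently, $X_A$ satisfies
\eqref{eq:g} for every entire function $g$ which is non-negative on
$\R$. In particular, $X_A$ is extremely non-complex.
\end{theorem}

\begin{proof}
Let $T$ have a symbol $\gamma\geq0$. For $r\in D$ and $e\in A$,
evaluating at the state given by admissibility shows that
$$
\|e+G_re\|_A^*=1+\|G_re\|_A^*.
$$
We use Proposition~\ref{prop:formula} with $(c,t)=(1,1)$ and with
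$(c,t)=(0,1)$ to get $\|\Id+T\|=1+\|T\|$. For the second assertion,
recall that $g(T)$ has symbol $g\circ\gamma$ whenever $T$ has symbol
$\gamma$.
\end{proof}

\begin{remark}\label{remark:radius}
{\slshape With the notation of Proposition~\ref{prop:formula}, one has
$$
v(T)\geq|\langle G_re,u\rangle|+\|S\delta(r,e)\|
$$
for every $r\in D$, every $e\in A$ and every state $u$ of $e$.\ }
Indeed, that proposition gives
$$
\|c\,\Id\pm T\|-c\geq\pm\langle G_re,u\rangle+\|S\delta(r,e)\|
\qquad(c\in\R),
$$
and we apply \eqref{eq:lumer} to $T$ and to $-T$.
\end{remark}

\section{The new examples}\label{sec:examples}

We are left with choosing the set $A$. For a diagonal $d\times d$
matrix $G$, we denote by $M_G$ the operator on $X_A$ which multiplies
by the $i$-th diagonal entry of $G$ on $K_i$. Its norm is the norm of
$G$ as an operator on $(\R^d,\|\cdot\|_A)$: one inequality follows from
the definition of $X_A$, and the other one from $M_Gf_u=f_{Gu}$.

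Two pieces are enough to reach all the values allowed by
Theorem~\ref{th:lower}.

\begin{example}\label{example:theta}
{\slshape Let $d=2$, let $1/2\leq\theta\leq1$, and consider
$$
A=\{(1,0),\ (0,1),\ (1,1),\ (\theta,-\theta)\},
$$
so that $\|(x,y)\|_A=\max\{|x|,\,|y|,\,|x+y|,\,\theta|x-y|\}$. Then,
$A$ is admissible and $n(X_A)=\theta$.}
\end{example}

\begin{proof}
Fix $G=\diag(s,t)$ and $e\in A$. We claim that there is a state $u$ of
$e$ such that
\begin{equation}\label{eq:defect}
\|Ge\|_A^*\leq|\langle Ge,u\rangle|
+\Bigl(\frac1\theta-1\Bigr)\max\{|s|,|t|\},
\end{equation}
and that $\langle Ge,u\rangle=\|Ge\|_A^*$ when $s,t\geq0$. The set
$A\cup-A$ is invariant under the exchange of the coordinates, and
\eqref{eq:defect} is not affected by a change of sign of $G$. So we may
suppose that $s\geq|t|$.

If $e=(1,0)$ or $e=(0,1)$, then $Ge$ is a multiple of $e$ and $u=e$
works.

If $e=(1,1)$, we take $u=(1,0)$, for which $\langle Ge,u\rangle=s$. For
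$t\geq0$ we write
$$
Ge=t\,(1,1)+(s-t)\,(1,0),
$$
so $\|Ge\|_A^*\leq s$. For $t<0$ we write
$$
Ge=\frac{|t|}{\theta}\,(\theta,-\theta)+(s-|t|)\,(1,0),
$$
so $\|Ge\|_A^*\leq s+(1/\theta-1)\,|t|$.

If $e=(\theta,-\theta)$, we take $u=(1,1-1/\theta)$. It is a state of
$e$ because $1\leq1/\theta\leq2$, and
$\langle Ge,u\rangle=\theta s+(1-\theta)\,t$. For $t\geq0$ we write
$$
Ge=t\,(\theta,-\theta)+\theta\,(s-t)\,(1,0),
$$
so $\|Ge\|_A^*\leq\theta s+(1-\theta)\,t$. For $t<0$ we write
$$
Ge=\theta\,|t|\,(1,1)+\theta\,(s-|t|)\,(1,0),
$$
so
$$
\|Ge\|_A^*\leq\theta s=\langle Ge,u\rangle+(1-\theta)\,|t|.
$$
Since $1-\theta\leq1/\theta-1$, the claim is proved. In particular, $A$
is admissible.

Now, we fix $T\in L(X_A)$ and use the notation of
Proposition~\ref{prop:formula}. Remark~\ref{remark:radius} with
$e=u=(1,0)$ and with $e=u=(0,1)$ gives
$$
\max\{|\gamma(r_1)|,|\gamma(r_2)|\}\leq v(T)\qquad(r\in D).
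$$
From this, \eqref{eq:defect}, and Remark~\ref{remark:radius} again, we
deduce that
$$
\|G_re\|_A^*+\|S\delta(r,e)\|
\leq v(T)+\Bigl(\frac1\theta-1\Bigr)v(T)=\frac{v(T)}{\theta}
\qquad(r\in D,\ e\in A).
$$
By Proposition~\ref{prop:formula}, $\|T\|\leq v(T)/\theta$, and so
$n(X_A)\geq\theta$.

For the reverse inequality, observe that both coordinate projections
are contractive for $\|\cdot\|_A$. By convexity,
\begin{equation}\label{eq:positive}
\|M_{\diag(s,t)}\|=\max\{s,t\}\qquad(s,t\geq0).
\end{equation}
Let $J=M_{\diag(1,-1)}$. Then $\|c\,\Id\pm J\|=c+1$ for $c\geq1$, and
\eqref{eq:lumer} gives $v(J)=1$. On the other hand,
$$
\|J\|\geq\frac{\|(1,1)\|_A}{\|(1,-1)\|_A}=\frac{2}{2\theta}=\frac1\theta,
$$
so $n(X_A)\leq\theta$.
\end{proof}

Putting together Theorem~\ref{th:lower}, Theorem~\ref{th:admissible}
and the above example, we obtain our main result.

\begin{theorem}\label{th:main}
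Let $g$ be a non-constant entire function which is non-negative on $\R$
and has a real zero. Then, the set of numerical indices of the Banach
spaces satisfying \eqref{eq:g} is $[1/2,1]$. In particular,
$$
\{n(X)\ :\ X\text{ extremely non-complex}\}=[1/2,1].
$$
Moreover, all these values are attained by equivalent norms on one
$C(K)$ space.
\end{theorem}

\begin{remark}
{\slshape The first inequality in \eqref{eq:sharp} is sharp for all
$a<0<b$.\ } Indeed, take $\theta=1/2$ in Example~\ref{example:theta}
and $T=M_{\diag(b,a)}$, whose real spectrum is $\{a,b\}$. By
\eqref{eq:positive} and \eqref{eq:lumer}, we have $\alpha=a$ and
$\beta=b$, so the bound in \eqref{eq:sharp} is $|a|+b$. Since
$\|(1,-1)\|_A=1$, we also have $\|T\|\geq\|(b,-a)\|_A=|a|+b$.
\end{remark}

We turn to the problem on isometries. With more pieces, any group of
sign changes containing $-\Id$ can be prescribed.

\begin{example}\label{example:group}
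{\slshape Let $\Gamma$ be a subgroup of $\{-1,1\}^d$ which contains
$(-1,\ldots,-1)$, and let $A$ be the set of the non-null vectors
obtained from elements of $\Gamma$ by replacing some coordinates
(possibly none) with zero. Then, $X_A$ is extremely non-complex and,
for $\eps\in\{-1,1\}^d$, the operator $M_{\diag(\eps)}$ is an isometry
if and only if $\eps\in\Gamma$.}
\end{example}

\begin{proof}
The set $A$ contains the unit vectors of $\R^d$, and these have norm
one for $\|\cdot\|_A$. Fix $e\in A$ and $G=\diag(s_1,\ldots,s_d)$ with
non-negative entries, and choose $j$ in the support of $e$ with $s_j$
as large as possible. Then $Ge$ is $s_j$ times a convex combination of
vectors obtained from $e$ by replacing some coordinates with zero, so
$\|Ge\|_A^*\leq s_j$. The vector $u$ with $u_j=e_j$ and all the other
coordinates null is a state of $e$, and $\langle Ge,u\rangle=s_j$.
Hence $A$ is admissible and Theorem~\ref{th:admissible} applies.

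If $\eps\in\Gamma$, then $\diag(\eps)$ permutes $A$, so
$M_{\diag(\eps)}$ is an isometry. If $\eps\notin\Gamma$, then
$|\langle e,\eps\rangle|\leq d-1$ for every $e\in A$. Therefore
$\|\eps\|_A<d=\|(1,\ldots,1)\|_A$, and $M_{\diag(\eps)}$ is not an
isometry.
\end{proof}

\begin{corollary}
There is an extremely non-complex Banach space with two unconditional
projections whose product is not unconditional. In particular, its
unconditional projections do not form a Boolean algebra of projections.
\end{corollary}

\begin{proof}
We take $d=4$ in Example~\ref{example:group}, with $\Gamma$ the group
of those sign vectors having an even number of negative coordinates.
The projections
$$
P_1=M_{\diag(1,1,0,0)}\qquad\text{and}\qquad P_2=M_{\diag(1,0,1,0)}
$$
are unconditional, since $(1,1,-1,-1)$ and $(1,-1,1,-1)$ belong to
$\Gamma$. However,
$$
2P_1P_2-\Id=M_{\diag(1,-1,-1,-1)}
$$
is not an isometry, because $(1,-1,-1,-1)\notin\Gamma$.
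\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB} Y.~Abramovich, C.~Aliprantis, and O.~Burkinshaw,
The Daugavet equation in uniformly convex Banach spaces,
\emph{J. Funct. Anal.} \textbf{97} (1991), 215--230.

\bibitem{BR} J.~Becerra Guerrero and A.~Rodr\'{\i}guez-Palacios,
Banach spaces with the Daugavet property, and the centralizer,
\emph{J. Funct. Anal.} \textbf{254} (2008), 2294--2302.

\bibitem{BD} F.~Bonsall and J.~Duncan,
\emph{Numerical Ranges of Operators on Normed Spaces and of Elements of
Normed Algebras}, London Math. Soc. Lecture Note Ser. \textbf{2},
Cambridge Univ. Press, 1971.

\bibitem{BKMW} K.~Boyko, V.~Kadets, M.~Mart\'{\i}n, and D.~Werner,
Numerical index of Banach spaces and duality,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{142} (2007), 93--102.

\bibitem{Dau} I.~Daugavet,
A property of completely continuous operators in the space $C$,
\emph{Uspekhi Mat. Nauk} \textbf{18} (1963), 157--158.

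\bibitem{DMPW} J.~Duncan, C.~McGregor, J.~Pryce, and A.~White,
The numerical index of a normed space,
\emph{J. London Math. Soc.} \textbf{2} (1970), 481--488.

\bibitem{DS} N.~Dunford and J.~Schwartz,
\emph{Linear Operators, Part I}, Interscience, New York, 1958.

\bibitem{KMM} V.~Kadets, M.~Mart\'{\i}n, and J.~Mer\'{\i},
Norm equalities for operators, preprint, April 2006; revised version in
\emph{Indiana Univ. Math. J.} \textbf{56} (2007), 2385--2411.
(We follow the numbering of the preprint.)

\bibitem{KMP} V.~Kadets, M.~Mart\'{\i}n, and R.~Pay\'a,
Recent progress and open questions on the numerical index of Banach
spaces, \emph{RACSAM} \textbf{100} (2006), 155--182.

\bibitem{KSSW} V.~Kadets, R.~Shvidkoy, G.~Sirotkin, and D.~Werner,
Banach spaces with the Daugavet property,
\emph{Trans. Amer. Math. Soc.} \textbf{352} (2000), 855--873.

\bibitem{Kos} P.~Koszmider,
Banach spaces of continuous functions with few operators,
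\emph{Math. Ann.} \textbf{330} (2004), 151--183.

\bibitem{KoMM1} P.~Koszmider, M.~Mart\'{\i}n, and J.~Mer\'{\i},
Extremely non-complex $C(K)$ spaces,
\emph{J. Math. Anal. Appl.} \textbf{350} (2009), 601--615.

\bibitem{KoMM2} P.~Koszmider, M.~Mart\'{\i}n, and J.~Mer\'{\i},
Isometries on extremely non-complex Banach spaces,
\emph{J. Inst. Math. Jussieu} \textbf{10} (2011), 325--348.

\bibitem{Lan} J.~Langemets,
Characterizing the Daugavet property by squares of rank-one operators,
preprint (2026), arXiv:2609.27693.

\bibitem{MM} M.~Mart\'{\i}n and J.~Mer\'{\i},
Extremely non-complex Banach spaces,
\emph{Cent. Eur. J. Math.} \textbf{9} (2011), 797--802.

\bibitem{Wer} D.~Werner,
An elementary approach to the Daugavet equation, in:
\emph{Interaction between Functional Analysis, Harmonic Analysis, and
Probability}, Lecture Notes in Pure and Appl. Math. \textbf{175},
Dekker, 1996, 449--454.

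\end{thebibliography}

\end{document}
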